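\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\para}{\par\bigskip\refstepcounter{subsection}%
  \noindent\textit{\thesubsection}\quad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Triple}{\mathtt{Triple}}
\newcommand{\Prim}{\mathtt{Prim}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\im}{\mathtt{im}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\univ}{\mathrm{univ}}

\title{A short proof of the classification of $T$-duality triples}
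\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\para
String theories on two different backgrounds can be equivalent, and
$T$-duality is a basic example. In the best understood case the backgrounds
are principal torus bundles over a common base, each carrying a $B$-field.
Once metrics and connections are discarded, what remains of the $B$-field is a
twist, an object classified by third integral cohomology. Topological
$T$-duality asks which twisted torus bundles are dual to each other, and in
how many ways.

\para
Bunke, Rumpf and Schick \cite{BRS} made this question precise with their
notion of a $T$-duality triple. Their main theorem says that triples are
classified by the homotopy fibre $\bR_n$ of the map
$$K(\Z^n,2)\times K(\Z^n,2)\to K(\Z,4)$$
given by the product $\sum_i c_i\cup\hat c_i$ of the universal Chern classes.
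We give a short proof of this theorem. It covers every $n$, every paracompact
Hausdorff base and every model of twists.

\para
The method is to put every triple into a normal form. Represent the Chern
classes of the two bundles by integral cocycles $c,\hat c$. On the total
spaces these become coboundaries, $c=dy$ and $\hat c=d\hat y$. A lift of the
classifying map to $\bR_n$ amounts to a cochain $\sigma$ on the base with
$d\sigma=c\hat c$. From it one obtains two twists and an isomorphism between
them,
\begin{equation}\label{formula}
x(\sigma)=(\,y\hat c-\sigma,\ \ c\hat y-\sigma,\ \ y\hat y\,)\ .
\end{equation}
This construction is known \cite{KV}. We show that every triple is isomorphic
to some $x(\sigma)$, and that $\sigma$ is unique up to a coboundary. Both
assertions are exactness statements for a single cochain complex. Over a point
they follow from the K\"unneth formula for $T^n\times T^n$. They pass to an
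arbitrary base because sheaves of cochains are soft.

\section{$T$-duality triples and statement of the results}

\para\label{conv}
Spaces are paracompact and Hausdorff, and $H^*(X)$ is integral \v Cech
cohomology. We compute it with the normalized Alexander--Spanier cochains
$C^*(X)$, which are recalled in \S\ref{cochains}. They form a contravariant
functor to differential graded rings, and all cochains of positive degree on a
point are zero. The product is not commutative, and we shall never need to
commute two cochains. Pull-backs along evident maps are often left out of the
notation.

A \emph{twist} on $X$ is a cocycle $h\in C^3(X)$. An \emph{isomorphism}
$v\colon h\to h'$ is a cochain $v\in C^2(X)$ with
$$dv=h-h'\ ,$$
taken modulo coboundaries. Composition is addition, so the automorphism group
of every twist is $H^2(X)$. In \S\ref{twists} we check that any other model of
twists, for example bundles of compact operators, gives the same isomorphism
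classes of triples.

\para
Fix $n\ge1$. Let $\pi\colon F\to B$ and $\hat\pi\colon\hat F\to B$ be
principal $T^n$-bundles with Chern classes $c_i,\hat c_i\in H^2(B)$. Put
$W:=F\times_B\hat F$, with projections $p\colon W\to F$ and
$\hat p\colon W\to\hat F$. Let $y_i\in H^1(F_b)$ and
$\hat y_i\in H^1(\hat F_b)$ be the standard generators for the fibres over
$b\in B$. They transgress to $c_i$ and $\hat c_i$. The notation for the
Leray--Serre filtration $\cF^*$ is explained in \S\ref{ss}.

\begin{defn}[{\cite[Section 2]{BRS}}]\label{triple}
A \emph{diagram} over $B$ consists of two bundles $F,\hat F$ as above, twists
$h$ on $F$ and $\hat h$ on $\hat F$, and an isomorphism
$u\colon\hat p^*\hat h\to p^*h$. It is a \emph{$T$-duality triple} if it
satisfies the following two conditions.
\begin{itemize}
\item[\rm(F)] The classes $[h]$ and $[\hat h]$ lie in $\cF^2H^3$. Their
leading parts in $E_\infty^{2,1}$ are represented by
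$\sum_i y_i\otimes\hat c_i$ and $\sum_i\hat y_i\otimes c_i$.
\item[\rm(P)] For every $b\in B$ there are trivializations
$v\colon h|_{F_b}\to0$ and $\hat v\colon0\to\hat h|_{\hat F_b}$ such that the
automorphism $p^*v\circ u|_{W_b}\circ\hat p^*\hat v\in H^2(W_b)$ equals
$\sum_i y_i\cup\hat y_i$ modulo $p^*H^2(F_b)+\hat p^*H^2(\hat F_b)$.
\end{itemize}
\end{defn}

In \cite{BRS} condition (P) is imposed at one point of a connected base. This
is equivalent, as we shall see in \S\ref{homotopy}.

An isomorphism of diagrams consists of bundle isomorphisms
$\psi\colon F\to F'$, $\hat\psi\colon\hat F\to\hat F'$ over $B$ and
isomorphisms $v\colon\psi^*h'\to h$, $\hat v\colon\hat\psi^*\hat h'\to\hat h$
such that
$$u=p^*v\circ(\psi,\hat\psi)^*u'\circ\hat p^*\hat v^{-1}\ .$$
If $\psi$ and $\hat\psi$ are identities, we call it an isomorphism
\emph{over $(F,\hat F)$}. We write $\Triple_n(B)$ and
$\Triple_n^{(F,\hat F)}(B)$ for the sets of isomorphism classes of triples in
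these two senses. Pull-back makes $\Triple_n$ a contravariant functor.

\para
Let $U\to K:=K(\Z^n,2)$ be the universal $T^n$-bundle. Let
$q\colon K\times K\to K(\Z,4)$ classify $\sum_i c_i\cup\hat c_i$, and let
$\bR_n$ be its homotopy fibre. The two projections $\bR_n\to K$ define
$T^n$-bundles $\bF_n$ and $\hat\bF_n$. The main theorem of \cite{BRS} is the
following. We prove it in \S\ref{mainproof}.

\begin{theorem}\label{main}
There is a $T$-duality triple $x_{\univ}$ over $\bR_n$ with underlying bundles
$\bF_n,\hat\bF_n$, and it is unique up to isomorphism. For every space $B$ the
natural map
$$\Psi_B\colon[B,\bR_n]\to\Triple_n(B)\ ,\qquad[f]\mapsto[f^*x_{\univ}]\ ,$$
is a bijection.
\end{theorem}

\para
The normal form also yields the results of \cite{BRS} on the existence and
classification of $T$-duals. Let $B$ be connected and $\eta\in H^3(F)$. An
\emph{extension} of $(F,\eta)$ is a triple with first bundle $F$ and
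$[h]=\eta$. Let $\Ext(F,\eta)$ be the set of extensions modulo isomorphisms
which are the identity on $F$. Define $\kappa\colon H^1(B)^n\to H^3(B)$ by
$\kappa(a):=\sum_i c_i\cup a_i$. The next theorem is proved in
\S\ref{extproof}.

\begin{theorem}\label{ext}
\begin{enumerate}
\item An extension of $(F,\eta)$ exists exactly when $\eta\in\cF^2H^3(F)$.
\item If $\hat c$ is the tuple of dual Chern classes of one extension, then
the tuples which occur for extensions are precisely the $\hat c+Nc$ with $N$
an antisymmetric integral $n\times n$ matrix.
\item For each such tuple the corresponding elements of $\Ext(F,\eta)$ form a
torsor over $\ker(\pi^*\colon H^3(B)\to H^3(F))/\im(\kappa)$.
\end{enumerate}
\end{theorem}

\para
We now compare our argument with the literature. The proof in \cite{BRS}
constructs the universal triple from spectral sequence calculations for
$\bR_n$, $\bF_n$ and $\bF_n\times_{\bR_n}\hat\bF_n$. It verifies (P) by
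reduction to the theory for $n=1$ in \cite{BS}. It then shows that
$\Triple_n^{(F,\hat F)}(B)$ is an $H^3(B)$-torsor, using two nested
equivalence relations and a secondary operation which is evaluated in a
further universal example. Finally it compares this torsor with the torsor of
lifts to $\bR_n$. Nikolaus and Waldorf describe the classifying space by a Lie
$2$-group, using the theorem of \cite{BRS} as an input
\cite[Lemma 3.3.1]{NW}.

\para
The simplest earlier treatment known to us is that of Dove and Schick
\cite{DS}. They translate triples into gerbes on the fibrewise join of $F$ and
$\hat F$. The join of two tori has no cohomology in degrees one and two, and
this gives the torsor property. They compute the transgression of the join to
decide when triples exist. Over CW complexes they deduce (F) from (P), by
reducing first to the $2$-skeleton and then to a statement about Thom classes
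for $n=1$. In this way they classify $T$-duals without a classifying space. To
reach Theorem \ref{main} by this route one must in addition compare the two
torsors.

Our Lemma \ref{acyclic} is an algebraic version of their observation about the
join, and the idea behind it is theirs.

\para
Formula \eqref{formula} appears, up to signs and in differential cohomology,
in the work of Kahle and Valentino \cite[Sections 2.2, 2.3]{KV}, who attribute
the point of view to D.~Freed. For differential forms it goes back to
\cite{BEM,BHM}. Waldorf \cite{Wal} compares the data of \cite{KV} with
geometric $T$-duality over manifolds.

What is added here is that this formula, placed in the complex of Lemma
\ref{acyclic}, proves the whole theorem. The same cocycle produces the lift to
$\bR_n$ and the isomorphism with the pulled-back universal triple. There is no
join, no gluing of twists and no transgression of a join to compute. We need
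neither a reduction to $n=1$ nor the cohomology of the bundles over $\bR_n$.
Apart from definitions, we use nothing from the papers on $T$-duality cited
above. The general facts of topology on which we rely are stated in the
appendix.

\section{The space $\bR_n$ and primitives}

\para\label{choices}
Let $L:=K(\Z,4)$, and let $PL\to L$ be the path fibration. We use metrizable
models for $U$, $K$ and $L$, so that
$$\bR_n=(K\times K)\times_LPL$$
is paracompact. It has the homotopy type of a CW complex \cite{Mil}. It is
simply connected, since it fibres over $K\times K$ with fibre
$\Omega L=K(\Z,3)$.

Choose cocycles $c_i\in C^2(K)$ representing the universal Chern classes.
Since $U$ is contractible, there are $y_i\in C^1(U)$ with
$$dy_i=c_i\ .$$
On each fibre $y_i$ restricts to a cocycle whose class transgresses to
$[c_i]$. This class is therefore the standard generator. A hat marks the same
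cochains for the second copy of $U\to K$. We omit sums over $i$, so that
$c\hat c:=\sum_ic_i\hat c_i$, $y\hat c:=\sum_iy_i\hat c_i$, and so on.

Next choose a cocycle $\iota\in C^4(L)$ in the fundamental class, a cochain
$\beta\in C^3(PL)$ with $d\beta=\iota$, and a cochain
$\epsilon\in C^3(K\times K)$ with $d\epsilon=c\hat c-q^*\iota$. Then
$$\sigma_{\univ}:=\beta+\epsilon\in C^3(\bR_n)
\qquad\text{satisfies}\qquad d\sigma_{\univ}=c\hat c\ .$$

\para
A map $g\colon B\to K\times K$ determines bundles $F,\hat F$ and cochains
$c_i,\hat c_i,y_i,\hat y_i$ by pull-back. We define its set of
\emph{primitives} by
$$\Prim(g):=\{\sigma\in C^3(B)\mid d\sigma=c\hat c\}\,/\,dC^2(B)\ .$$

\begin{lem}\label{lifts}
The assignment $f\mapsto f^*\sigma_{\univ}$ is a bijection from the vertical
homotopy classes of lifts $f\colon B\to\bR_n$ of $g$ to $\Prim(g)$.
\end{lem}

\begin{proof}
A lift $f$ is the same as a map $\gamma\colon B\to PL$ over $q\circ g$. Hence
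each of the two sets is non-empty exactly when $[c\hat c]=0$ in $H^4(B)$.
Assume this, and fix a lift $f_0$, given by $\gamma_0$.

Identify $PL\times_LPL$ with $\Omega L$ by
$(\alpha_0,\alpha_1)\mapsto\alpha_1\alpha_0^{-1}$. This space carries the
cocycle $z:=\pr_1^*\beta-\pr_0^*\beta$. The subspace where $\alpha_0$ is
constant is the fibre of $PL\to L$, and its inclusion is a homotopy
equivalence. On it $z$ equals $\beta$, which transgresses to $\iota$. So $[z]$
generates $H^3(\Omega L)$.

The assignment $\gamma\mapsto(\gamma_0,\gamma)$ is a bijection from vertical
homotopy classes of lifts to $[B,\Omega L]$. Its inverse is concatenation with
$\gamma_0$. Therefore
$$f\mapsto[(\gamma_0,\gamma)^*z]=[f^*\sigma_{\univ}-f_0^*\sigma_{\univ}]$$
is a bijection onto $H^3(B)$. The lemma follows, because subtracting
$f_0^*\sigma_{\univ}$ is a bijection $\Prim(g)\to H^3(B)$.
\end{proof}

\section{The universal triple}

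\para
Let $g\colon B\to K\times K$ be a map, and let $d\sigma=c\hat c$ on $B$. Put
$$h:=y\hat c-\sigma\in C^3(F),\qquad
\hat h:=c\hat y-\sigma\in C^3(\hat F),\qquad u:=y\hat y\in C^2(W)\ .$$
The Leibniz rule gives
$$dh=0,\qquad d\hat h=0,\qquad du=c\hat y-y\hat c=\hat h-h\ .$$
Thus $x(\sigma):=(h,\hat h,u)$ is a diagram. Over a point of $B$ the cochains
$c,\hat c,\sigma$ vanish, and $x(\sigma)$ becomes $(0,0,y\hat y)$. So
$x(\sigma)$ satisfies (P).

We define $x_{\univ}:=x(\sigma_{\univ})$. For every lift $f$ of $g$ we then
have an equality of cochains
\begin{equation}\label{natural}
f^*x_{\univ}=x(f^*\sigma_{\univ})\ .
\end{equation}

\begin{prop}\label{universal}
The diagram $x_{\univ}$ is a $T$-duality triple.
\end{prop}

\begin{proof}
It remains to check (F), and we may do so after pull-back along a homotopy
equivalence $B\to\bR_n$. Since $\bR_n$ is simply connected, we can take for
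$B$ a CW complex whose $1$-skeleton is a point. Then $\hat c$ and $\sigma$
vanish on the $1$-skeleton. Hence $h$ vanishes over it, and
$[h]\in\cF^2H^3(F)$.

The leading part is represented by the cellular cochain which assigns to each
$2$-cell the class of $h$ in $H^3((D^2,S^1)\times T^n)$, see \S\ref{ss}. On
$D^2$ we can write $c_i=de_i$. Then
$$h=(y-e)\hat c+(e\hat c-\sigma)$$
is a sum of two relative cocycles. The second is pulled back from $(D^2,S^1)$,
and $H^3(D^2,S^1)=0$. In the first, $y_i-e_i$ is a cocycle on $D^2\times T^n$
which restricts to $y_i$ on the fibres. So the leading part is represented by
$\sum_iy_i\otimes\hat c_i$. The same argument applies to
$\hat h=c(\hat y-\hat e)+(c\hat e-\sigma)$, where $d\hat e_i=\hat c_i$ on
$D^2$.
\end{proof}

\section{Diagrams as cohomology classes}

\para
Fix $F$ and $\hat F$. For $V\subset B$ let $F_V,\hat F_V,W_V$ be the
restricted bundles, and define a complex
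\begin{gather*}
M^k(V):=C^k(F_V)\oplus C^k(\hat F_V)\oplus C^{k-1}(W_V)\ ,\\
d(v,\hat v,w):=(dv,\ d\hat v,\ \hat v-v-dw)\ .
\end{gather*}
A $3$-cocycle $x=(h,\hat h,u)$ of $M(B)$ is a diagram, with a chosen cochain
representing $u$. The equation $x'-x=d(v,\hat v,w)$ says that
$v\colon h'\to h$ and $\hat v\colon\hat h'\to\hat h$ are isomorphisms with
$u=v+u'-\hat v+dw$. Hence
\begin{equation}\label{dictionary}
H^3(M(B))=\{\text{isomorphism classes of diagrams over }(F,\hat F)\}\ .
\end{equation}
By construction there is a long exact sequence
\begin{equation}\label{les}
H^{k-1}(W_V)\to H^k(M(V))\to H^k(F_V)\oplus H^k(\hat F_V)
\xrightarrow{\hat p^*-p^*}H^k(W_V)\ .
\end{equation}

\para\label{point}
Let $V$ be a point $b$. By the K\"unneth formula, $\hat p^*-p^*$ is surjective
with kernel $\Z$ for $k=0$, bijective for $k=1$, and injective for $k\ge2$.
Therefore
\begin{equation}\label{fibre}
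H^0(M(b))=\Z\ ,\qquad H^1(M(b))=H^2(M(b))=0\ ,
\end{equation}
and $w\mapsto(0,0,w)$ induces an isomorphism
$$H^2(W_b)\big/\big(p^*H^2(F_b)+\hat p^*H^2(\hat F_b)\big)\cong H^3(M(b))\ .$$
In particular, the twists of any diagram $x$ have trivializations
$v\colon h|_{F_b}\to0$ and $\hat v\colon0\to\hat h|_{\hat F_b}$. They satisfy
$x|_b-d(v,-\hat v,0)=(0,0,v+u+\hat v)$. So (P) holds at $b$ if and only if
$x|_b$ is cohomologous to $(0,0,y\hat y)$.

\para\label{homotopy}
By \eqref{les} and the five lemma, $H^*(M)$ inherits two properties of
cohomology.

The first is homotopy invariance. For the bundles $F\times I$ and
$\hat F\times I$ the projection induces an isomorphism
$H^*(M(B))\cong H^*(M(B\times I))$. So the two ends of a diagram on these
bundles are isomorphic over $(F,\hat F)$. Every principal bundle over
$B\times I$ is isomorphic to one of this form, and therefore $\Psi_B$ is well
defined.

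The second is the continuity property (C3) of \S\ref{cochains}. As $V$ runs
through the neighbourhoods of $b$, we have
\begin{equation}\label{stalk}
\varinjlim H^*(M(V))\cong H^*(M(b))\ .
\end{equation}
Trivialize the bundles near $b$. By \eqref{stalk}, a diagram $x$ is isomorphic
near $b$ to the constant family with fibre $x|_b$. So the set of points at
which (P) holds is open and closed.

\para
The formula $\Delta a:=(\pi^*a,\hat\pi^*a,0)$ defines a chain map
$C^*(V)\to M^*(V)$. We form its cone
$$A^k(V):=C^k(V)\oplus M^{k-1}(V)\ ,\qquad d(a,\xi):=(da,\ \Delta a-d\xi)\ .$$

\begin{lem}\label{acyclic}
Every $3$-cocycle of $A(B)$ is exact. A $4$-cocycle of $A(B)$ is exact if its
restriction to $A(b)$ is exact for every $b\in B$.
\end{lem}

\begin{proof}
On open sets, $V\mapsto A^k(V)$ is a sheaf $\cA^k$. It is a module over the
sheaf of all $\Z$-valued functions on $B$, so it is soft by (C1). By
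\eqref{stalk}, (C3) and the five lemma, the stalk of $\cA^*$ at $b$ has the
cohomology of $A(b)$. The latter is the complex
$\Z\to M^0(b)\to M^1(b)\to\cdots$ with $\Z$ in degree zero. By \eqref{fibre}
it is exact in degrees $\le3$. We get an exact sequence of sheaves
$$0\to\cA^0\to\cA^1\to\cA^2\to\cA^3\to d\cA^3\to0\ .$$
Apply (C2) successively from the left. It shows that each image sheaf $d\cA^k$
with $k\le3$ is soft, and that the sequence of global sections is exact. This
proves both assertions, since a $4$-cocycle which is exact in every stalk is a
section of $d\cA^3$.
\end{proof}

\section{Classification of triples and extensions}

\para
Let $F,\hat F$ be the bundles determined by a map $g\colon B\to K\times K$.

\begin{prop}[Normal form]\label{normal}
The assignment $\sigma\mapsto x(\sigma)$ is a bijection from $\Prim(g)$ to the
set of isomorphism classes over $(F,\hat F)$ of diagrams satisfying {\rm(P)}.
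\end{prop}

\begin{proof}
Put $t:=(y\hat c,\ c\hat y,\ y\hat y)\in M^3(B)$. Then
$$dt=\Delta(c\hat c)\qquad\text{and}\qquad x(\sigma)=t-\Delta\sigma\ .$$
By \eqref{dictionary}, the assignment is well defined.

Let $x$ satisfy (P). Then $(c\hat c,\ t-x)$ is a $4$-cocycle of $A(B)$. Over a
point $b$ it becomes $(0,\ (0,0,y\hat y)-x|_b)$, which is exact by
\S\ref{point}. By Lemma \ref{acyclic} we can write
$(c\hat c,\ t-x)=d(\sigma,\xi)$. The two components of this equation are
$$d\sigma=c\hat c\qquad\text{and}\qquad x=x(\sigma)+d\xi\ .$$
This proves surjectivity.

If $x(\sigma')-x(\sigma)=d\xi$, then $(\sigma-\sigma',\xi)$ is a $3$-cocycle
of $A(B)$. It is exact by Lemma \ref{acyclic}. Hence $\sigma-\sigma'$ is a
coboundary, which proves injectivity.
\end{proof}

\begin{cor}\label{fixed}
Every diagram satisfying {\rm(P)} is a $T$-duality triple. The assignment
$f\mapsto f^*x_{\univ}$ is a bijection from the vertical homotopy classes of
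lifts of $g$ to $\Triple_n^{(F,\hat F)}(B)$. If this set is not empty, it is a
torsor over $H^3(B)$ for the action $[x]+[a]:=[x+\Delta a]$.
\end{cor}

\begin{proof}
By Lemma \ref{lifts}, equation \eqref{natural} and Proposition \ref{normal},
the assignment is a bijection onto the classes of diagrams satisfying (P). Its
values are triples by Proposition \ref{universal}. The last assertion follows
from $x(\sigma)+\Delta a=x(\sigma-a)$.
\end{proof}

\para\label{mainproof}
It remains to let the bundles vary. This step is formal, and we follow the
pattern of \cite[Section 7]{BRS}.

\begin{proof}[Proof of Theorem \ref{main}]
Every pair of bundles is isomorphic to the pair determined by some $g$. So
$\Psi_B$ is surjective by Corollary \ref{fixed}.

Let $f_0,f_1\colon B\to\bR_n$ lie over $g_0,g_1\colon B\to K\times K$, and
suppose that $f_0^*x_{\univ}\cong f_1^*x_{\univ}$. Use this isomorphism to
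identify the underlying bundles of both triples with one pair $(F,\hat F)$.
For $j=0,1$ we then have equivariant maps $\phi_j\colon F\to U$ and
$\hat\phi_j\colon\hat F\to U$ covering the components of $g_j$. Since $U$ is
universal, they can be joined by equivariant homotopies $\phi_s,\hat\phi_s$.
These cover a homotopy $g_s$ from $g_0$ to $g_1$. Lift it to a homotopy
$f'_s\colon B\to\bR_n$ with $f'_0=f_0$.

Pulling back $x_{\univ}$ along $(f'_s,\phi_s,\hat\phi_s)$ gives a diagram on
$(F\times I,\hat F\times I)$. By \S\ref{homotopy} we obtain isomorphisms
$$(f'_1)^*x_{\univ}\cong f_0^*x_{\univ}\cong f_1^*x_{\univ}
\qquad\text{over }(F,\hat F)\ .$$
Both $f'_1$ and $f_1$ lift $g_1$. For both, the same maps $\phi_1,\hat\phi_1$
identify $F,\hat F$ with the bundles determined by $g_1$. Corollary
\ref{fixed} now gives $f_1\simeq f'_1\simeq f_0$. So $\Psi_B$ is injective.

For the uniqueness of $x_{\univ}$ it suffices, by Corollary \ref{fixed}, to
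see that $H^3(\bR_n)=0$. Consider the Serre exact sequence
$$0=H^3(K\times K)\to H^3(\bR_n)\to H^3(\Omega L)\to H^4(K\times K)\ .$$
The last map sends a generator of $H^3(\Omega L)\cong\Z$ to $[c\hat c]$, which
has infinite order. So this map is injective, and $H^3(\bR_n)=0$.
\end{proof}

\para
We turn to extensions. A bundle automorphism of $F$ is a map
$\psi\colon B\to T^n$, and it has a class $[\psi]\in H^1(B)^n$. Every element
of $H^1(B)^n$ arises in this way. The following formula from \cite{BRS} can be
read off from the normal form.

\begin{prop}\label{aut}
For automorphisms $\psi$ of $F$ and $\hat\psi$ of $\hat F$ we have
$$[(\psi,\hat\psi)^*x]=[x]+\hat c\cup[\psi]+c\cup[\hat\psi]
\qquad\text{in }\Triple_n^{(F,\hat F)}(B)\ .$$
\end{prop}

\begin{proof}
We may assume that $x=x(\sigma)$, and we may treat the two automorphisms
separately. Let $m\colon U\times T^n\to U$ be the action. Since $U$ is
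contractible, the class of the cocycle $m^*y_i-\pr_U^*y_i$ is determined by
its restriction to $\{*\}\times T^n$. There it is the $i$th generator. Pulling
back to $F$ gives $\psi^*y=y+a+d\lambda$, where the cocycles $a_i\in C^1(B)$
represent $[\psi]$ and $\lambda_i\in C^0(F)$. In the same way
$\hat\psi^*\hat y=\hat y+\hat a+d\hat\lambda$. The Leibniz rule now gives
\begin{align*}
(\psi,1)^*x-x&=\Delta(a\hat c)+d(\lambda\hat c,\ a\hat y,\ -\lambda\hat y)\ ,\\
(1,\hat\psi)^*x-x&=\Delta(c\hat a)+d(-y\hat a,\ c\hat\lambda,\ y\hat\lambda)\ .
\qedhere
\end{align*}
\end{proof}

\para\label{extproof}
Theorem \ref{ext} now follows in the same way as in \cite{BRS,DS}.

\begin{proof}[Proof of Theorem \ref{ext}]
We claim that an extension with dual Chern classes $\hat c$ exists if and only
if $\eta\in\cF^2H^3(F)$ and $\sum_iy_i\otimes\hat c_i$ represents the leading
part of $\eta$. The condition is necessary by (F). If it holds, then
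$$\textstyle\sum_ic_i\cup\hat c_i=d_2(\sum_iy_i\otimes\hat c_i)=0\ ,$$
so there is a primitive $\sigma$. The first twist of the triple $x(\sigma)$
has the same leading part as $\eta$. Its class therefore differs from $\eta$
by an element of $\pi^*H^3(B)$, which we absorb into $\sigma$. This proves the
claim, and with it (1).

The representatives of a leading part form a coset of the subgroup generated
by the elements $d_2(y_i\cup y_j)=y_j\otimes c_i-y_i\otimes c_j$. This gives
(2).

For (3), fix a bundle $\hat F$ with the given Chern classes. By Corollary
\ref{fixed}, the elements of $\Triple_n^{(F,\hat F)}(B)$ with $[h]=\eta$ form
a torsor over $\ker(\pi^*)$. The set in (3) is the quotient of this torsor by
the automorphisms of $\hat F$. By Proposition \ref{aut}, these act as the
translations by $\im(\kappa)$.
\end{proof}

\appendix
\section{Cochains, twists and other conventions}

\subsection{Cochains and sheaves}\label{cochains}

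Let $\cC_X^k$ be the sheaf on $X$ associated with the presheaf which assigns
to $V$ the group of all functions $V^{k+1}\to\Z$ that vanish whenever two
consecutive arguments agree. The differential is the alternating sum over
omitted arguments, and the product is
$$(ab)(x_0,\dots,x_{k+l})=a(x_0,\dots,x_k)\,b(x_k,\dots,x_{k+l})\ .$$
We put $C^k(X):=\Gamma(X,\cC_X^k)$. This definition makes sense for every
topological space, in particular for open subsets of our spaces. For
paracompact $X$ the complex $\cC_X^*$ is the normalized Alexander--Spanier
resolution of $\Z$. So $C^*(X)$ computes $H^*(X)$ with its cup product. For
closed $Y\subset X$, the kernel of $C^*(X)\to C^*(Y)$ computes $H^*(X,Y)$. See
\cite[Chapter II]{God} and \cite[Chapter 6]{Spa}.

We use three standard facts about a paracompact Hausdorff space $B$.
\begin{itemize}
\item[(C1)] The sheaf $\cC_B^0$ of all $\Z$-valued functions is soft, and so
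is every sheaf of modules over it \cite[II.3.7]{God}.
\item[(C2)] If $0\to\cS'\to\cS\to\cS''\to0$ is exact and $\cS',\cS$ are soft,
then $\cS''$ is soft and $\Gamma(B,\cS)\to\Gamma(B,\cS'')$ is surjective
\cite[II.3.5]{God}.
\item[(C3)] The cohomology of a closed subspace is the direct limit of the
cohomology of its neighbourhoods \cite[II.4.11]{God}. Hence
$\varinjlim_{V\ni b}H^*(C^*(E_V))\cong H^*(E_b)$ for every bundle $E\to B$
with compact fibre. Here one may let $V$ run through the closed
neighbourhoods, for which $E_V$ is paracompact.
\end{itemize}
We also use that pull-back of the fundamental class is a bijection
$[B,K(\Z,k)]\to H^k(B)$ \cite{Hub}. Finally, every principal $T^n$-bundle over
$B$ has an equivariant map to $U$, and any two such maps are equivariantly
homotopic \cite{Dol}.

\subsection{The Leray--Serre filtration}\label{ss}

For a principal $T^n$-bundle $F\to B$, let $\cF^*H^*(F)$ be the filtration
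belonging to the Leray--Serre spectral sequence. The leading part of a class
in $\cF^2H^3(F)$ is its image in $E_\infty^{2,1}=\cF^2H^3(F)/\cF^3H^3(F)$.
These notions are natural in $B$ and invariant under homotopy equivalences.

If $B$ is a CW complex, then $\cF^2H^3(F)$ is the image of
$H^3(F,F_{B^{(1)}})$. The leading part of the image of a relative class is
represented by the restriction of that class to
$$E_1^{2,1}=H^3(F_{B^{(2)}},F_{B^{(1)}})
=\prod_{2\text{-cells}}H^3((D^2,S^1)\times T^n)\ .$$
This is all that is needed to verify (F). The proof of Theorem \ref{ext} also
uses that $E_2^{k,l}=H^l(T^n)\otimes H^k(B)$, that $d_2$ is the
$H^*(B)$-linear derivation with $d_2y_i=c_i$, and that
$\cF^3H^3(F)=\pi^*H^3(B)$.

\subsection{Other models of twists}\label{twists}

The paper \cite{BRS} allows any model of twists satisfying the axioms of
\cite[Section 3.1]{BS}, and states that the choice is immaterial. For
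completeness we verify this for Theorem \ref{main}. The monoidal structure on
twists does not enter that theorem, so we ignore it.

A model is a presheaf of groupoids $X\mapsto\cT(X)$ with three properties.
\begin{enumerate}
\item The isomorphism classes in $\cT(X)$ are naturally identified with
$H^3(X)$.
\item Non-empty morphism sets are $H^2(X)$-torsors, compatibly with
composition and pull-back.
\end{enumerate}
Let $h$ be a twist on $X\times I$ with ends $h_0,h_1$. By (1) and (2) there is
a unique isomorphism $\pr^*h_0\to h$ which is the identity at $0$. Its
restriction $h_0\to h_1$ at $1$ is called the \emph{transport}.
\begin{enumerate}
\item[3.] If $h$ is pulled back from a twist on $\Sigma(X_+)$, then its
transport, an element of $H^2(X)$, is the desuspension of the class of that
twist. We allow either sign convention for the suspension isomorphism.
\end{enumerate}
The cochain model of \S\ref{conv} clearly satisfies (1) and (2). In the
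situation of (3) the cocycle $h$ vanishes at both ends. Its transport is
$[v_1]$, where $dv=-h$ and $v_0=0$. The connecting homomorphism sends $[v_1]$
to $-[h]\in H^3(X\times I,X\times\partial I)$, so (3) holds too.

Let $\cT_0(X)$ be the groupoid of maps $X\to K(\Z,3)$ and homotopy classes of
homotopies.

\begin{lem}
For every model $\cT$ there is an equivalence $\cT_0\to\cT$. It is compatible
with pull-backs, with the classes in $H^3$, and, up to one overall sign, with
the actions of $H^2$.
\end{lem}

\begin{proof}
Choose a twist $k$ on $K(\Z,3)$ in the fundamental class. Send a map $f$ to
$f^*k$, and a homotopy to its transport. This is a functor, because by (1) a
twist on the product of $X$ with a square or a triangle is isomorphic to one
pulled back from $X$. It is compatible with pull-backs, and by (1) it is
bijective on isomorphism classes.

A self-homotopy of $f$ is a lift of $f$ to the free loop space $\Lambda$ of
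$K(\Z,3)$. This space is fibre homotopy equivalent to
$K(\Z,3)\times\Omega K(\Z,3)$. Automorphisms in $\cT_0(X)$ are identified with
$H^2(X)$ by pulling back a generator of
$H^2(\Lambda)\cong H^2(\Omega K(\Z,3))\cong\Z$. On the other hand, the
transport of a self-homotopy is the pull-back of the transport
$\theta\in H^2(\Lambda)$ of the tautological one. By (3), $\theta$ restricts
to a generator of $H^2(\Omega K(\Z,3))$. So it is the chosen generator up to
sign.
\end{proof}

The sign of the $H^2$-action is a convention which enters (P), and only the
choice made in \S\ref{conv} is consistent with (F). With the opposite choice,
the negative of a triple would satisfy our condition (P). By Corollary
\ref{fixed}, the leading part of $[h]$ would then be
$-[\sum_iy_i\otimes\hat c_i]$. There would be no triple over $S^2$ with $c=0$
and $\hat c\ne0$, and hence no universal triple. With the sign fixed, the
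lemma identifies the functors $\Triple_n$ of all models.

\end{document}
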